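\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\bS}{\bm{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{BELIEF in High Dimensions:\\ The Optimal Rate of Normal Approximation for Binary Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The binary expansion linear effect (BELIEF) model of Brown, Zhang and Meng describes a binary response through $2^p$ slopes $\bbeta$, one for each interaction of $p$ binary predictors. Those authors showed that the least squares slopes are normal, uniformly over rectangles, up to an error of order $n^{-1/4}\log^{5/4}(2^pn)$. The best general central limit theorem now available improves this to $p^{3/2}/\sqrt n$. We show that the optimal rate is $(\sqrt p+p\norm{\bbeta}_2)/\sqrt n$, with matching lower bounds for every $p$ and every size of balanced design. For the symmetric rectangles of simultaneous confidence intervals, the optimal rate is $\sqrt{p/n}$. Both upper bounds follow from an Edgeworth expansion that needs no Cram\'er condition. We assume noise only on average over the cells, so some cells may be perfectly separated and the covariance may be singular. An example shows that this remaining assumption cannot be dropped, even after rescaling. We also give a rate for random predictors.
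\end{abstract}

\section{Simultaneous Inference Through Data Bits}

\subsection{What Is Gained When Every Square Equals One}

A saturated model is never misspecified, but it pays for this with parameters. In the BELIEF framework of Brown, Zhang and Meng \cite{BZM}, $p$ binary predictors produce $2^p$ slopes, and the dependence structure is read from which slopes are nonzero. The practitioner therefore needs a normal approximation for all the slopes at once, and would like to know how accurate it is.

Write $N=2^p$. We index both cells and slopes by $\FF_2^p$, and let $h_v=((-1)^{j\cdot v})_j$ be the row of Sylvester's Hadamard matrix for cell $v$. We observe independent responses $B_1,\dots,B_n\in\{-1,1\}$ in fixed cells $v_1,\dots,v_n$. A response in cell $v$ has mean $\mu_v=\bbeta^\top h_v$, so $\norm{\bbeta}_2^2=N^{-1}\sum_v\mu_v^2\le1$. If cell $v$ holds $n_v\ge1$ responses with average $\bar B_v$, the least squares estimator is $\hat\bbeta=N^{-1}\sum_v\bar B_vh_v$. The error $\bS_n=\sqrt n(\hat\bbeta-\bbeta)$ has covariance
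\[
\Sigma=\frac n{N^2}\sum_v\frac{1-\mu_v^2}{n_v}\,h_vh_v^\top ,
\]
whose diagonal entries share a common value $\sigma^2$. For $Z\sim N(0,\Sigma)$, define
\[
\Delta_n=\sup_R|\Pb(\bS_n\in R)-\Pb(Z\in R)|,
\]
where $R$ ranges over closed, possibly unbounded, axis-parallel rectangles. Let $\Delta_n^{\rm sym}$ be the supremum over those with $R=-R$.

Theorem 3.4 of \cite{BZM} gives $\Delta_n\le Cn^{-1/4}\log^{5/4}(2^pn)$ under two assumptions:

(1) $1-\mu_v^2\ge\epsilon$ in every cell, and

(2) $K_1/N\le n_v/n\le K_2/N$ in every cell.

\noindent A simple case suggests what the true rate should be. Take a balanced design with $\bbeta=(b,0,\dots,0)^\top$. Each slope other than the intercept lies on a lattice of spacing $2/\sqrt n$ after scaling, and the largest of these slopes has approximate density of order $\sqrt p$. Discreteness therefore costs $\sqrt{p/n}$. Skewness acts in a less obvious way. Since $B_i^2=1$, the sample variance of the responses is $1-\hat\beta_0^2$. The error in the intercept thus changes the scale of all other slopes by about $b/\sqrt n$. This moves their maximum by $b\sqrt{p/n}$ and changes probabilities by $bp/\sqrt n$.

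We prove that no model does worse than these two effects combined. Table~\ref{tab} compares this result with what was known.

\begin{table}[ht]
\caption{Bounds on $\Delta_n$, up to constants. Conditions (A) and (B) of Section~\ref{sec:fixed} are weaker than (1) and (2). Rows two to four specialize general theorems to BELIEF.}\label{tab}
\begin{center}
\begin{tabular}{l|l|l}
Source & Rate & Conditions\\\hline
Brown, Zhang and Meng \cite{BZM} & $n^{-1/4}\log^{5/4}(2^pn)$ & (1), (2)\\
Chernozhukov, Chetverikov and Koike \cite{CCK23} & $p^{3/2}\log n/\sqrt n$ & (1), (2)\\
Aronow and Lopatto \cite{AL} & $p^{3/2}/\sqrt n$ & (1), (2)\\
Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK26} & $p^{2}/\sqrt n$ & (A), (B)\\
Theorem~\ref{thm:main} (optimal) & $(\sqrt p+p\norm{\bbeta}_2)/\sqrt n$ & (A), (B)
\end{tabular}
\end{center}
\end{table}

\subsection{Relatives in High-Dimensional Probability}

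The bound in \cite{BZM} is an application of the general theory in \cite{CCK17,CCKK22}. For bounded summands in dimension $N$ with well-conditioned covariance, the rate $\log^{3/2}N/\sqrt n$ was reached up to a factor $\log n$ in \cite{CCK23}, and exactly in \cite{AL}. It is optimal over that class \cite{FK,CCK23}, so a better rate has to use the binary structure. Rates near $n^{-1/2}$ for singular covariances appear in \cite{FKLZ,LM,CCKK26}. The fourth row of Table~\ref{tab} is the refinement of Theorem 1 in \cite{CCKK26} given by their Proposition G.1. Under a pairwise correlation gap, that paper also attains $p^{3/2}/\sqrt n$.

Higher-order accuracy over rectangles is known for smooth summands, such as those with a Gaussian component \cite{CCK23} or a Stein kernel \cite{Koike}. Binary responses have neither.

Our proof borrows several ideas. Differentiating a Gaussian probability face by face follows \cite{Naz,FKLZ}. Smoothing with summands that have already been made Gaussian is a classical feature of Lindeberg's method. The deletion of light sets in Lemma~\ref{lem:block} adapts the decomposition of linear codes in \cite{KPS}. To our knowledge, the cancellation in Lemma~\ref{lem:cancel} and the resulting rates are new.

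Section~\ref{sec:fixed} treats fixed designs, Section~\ref{sec:random} treats random predictors, and Section~\ref{sec:further} lists open questions. All proofs are in the appendices.

\section{The Optimal Rate for a Fixed Design}\label{sec:fixed}

\subsection{Normal Approximation of the Slopes}

Fix $\kappa,\epsilon\in(0,1]$, and assume that

(A) $n_v/n\ge\kappa/N$ in every cell, and

(B) $\sigma^2\ge\epsilon$.

\noindent These conditions follow from (1) and (2), because $\sum_v1/n_v\ge N^2/n$. They put no upper bound on any cell count, and they allow cells with $|\mu_v|=1$.

\begin{theorem}\label{thm:main}
Under (A) and (B), there is a constant $C=C(\kappa,\epsilon)$ such that, for all $n$ and $p$,
\[
\Delta_n\le C\,\frac{\sqrt p+p\norm{\bbeta}_2}{\sqrt n}\le\frac{2Cp}{\sqrt n},
\qquad \Delta_n^{\rm sym}\le C\sqrt{\frac pn}.
\]
\end{theorem}

Relative to \cite{AL}, the theorem gains a factor $\sqrt p$ in the worst case. It gains a factor $p$ when the signal is weak, and also for the coverage of simultaneous intervals $\hat\beta_j\pm z_j/\sqrt n$.

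The next result separates the two sources of error. Write $Z=\sum_v\sqrt{a_v}\,Y_vh_v$, where $a_v=n(1-\mu_v^2)/(N^2n_v)$ and the $Y_v$ are independent standard normal variables. Define
\[
\cE(R)=-\frac13\sum_{v:\,|\mu_v|<1}\frac{\mu_v}{\sqrt{n_v(1-\mu_v^2)}}\;\Eb\big[(Y_v^3-3Y_v)\,I(Z\in R)\big].
\]

\begin{theorem}\label{thm:edge}
Under (A) and (B), every rectangle $R$ satisfies
\[
|\Pb(\bS_n\in R)-\Pb(Z\in R)-\cE(R)|\le C\sqrt{\frac pn},
\qquad |\cE(R)|\le C\,\frac{\sqrt p+p\norm{\bbeta}_2}{\sqrt n},
\]
where $C=C(\kappa,\epsilon)$.
\end{theorem}

If $R=-R$, then $\cE(R)=0$ by symmetry. Hence Theorem~\ref{thm:edge} implies Theorem~\ref{thm:main}.

\subsection{Matching Lower Bounds}

The simple model of the introduction already attains both rates.

\begin{theorem}\label{thm:lower}
Fix $b_0<1$. Let $p\ge1$, let $n$ be any multiple of $2^p$, and take $n_v=n/2^p$ and $\bbeta=(b,0,\dots,0)^\top$ with $0\le b\le b_0$. Then, for some $c=c(b_0)>0$,
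\[
\Delta_n\ge c\,\frac{\sqrt p+pb}{\sqrt n},\qquad \Delta_n^{\rm sym}\ge c\sqrt{\frac pn}.
\]
\end{theorem}

These models satisfy (1) and (2). Thus Theorem~\ref{thm:main} is sharp in $n$, $p$ and $\norm{\bbeta}_2$ jointly, even under the stronger assumptions of \cite{BZM}.

\subsection{Approaching Perfect Separation}

Some condition like (A) is unavoidable. If $p=1$, $\bbeta=0$ and one cell holds a single response, then $\bS_n/\sigma$ tends to a two-point law.

Condition (B) is more delicate. In a balanced design, $\sigma^2=1-\norm{\bbeta}_2^2$, so (B) keeps the model away from perfect separation, which is the case $\norm{\bbeta}_2=1$ \cite[Section 4.2]{BZM}. The standardized summands have size $1/(\sigma\sqrt n)$. One might therefore hope that $\Delta_n\le Cp/(\sigma\sqrt n)$ for every balanced design, with no condition on the noise. This is false.

\begin{theorem}\label{thm:sep}
There is an absolute constant $c>0$ such that, for every large even $p$, some model with one response per cell and $\sigma>0$ has
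\[
\Delta_n\ge c\,\frac{p^{3/2}}{\sigma\sqrt n}.
\]
\end{theorem}

In this example every response is either deterministic or a fair coin, so skewness plays no part. The extra error comes from large families of nearly identical slope estimates, which (A) and (B) rule out.

\section{Random Predictors}\label{sec:random}

Now let the pairs $(B_i,v_i)$ be i.i.d., with cell probabilities $\pi_v$. Define $\hat\bbeta$ arbitrarily if some cell is empty. For fixed $p$, Theorem 3.2 of \cite{BZM} shows that $\bS_n$ is asymptotically normal with covariance
\[
\Sigma_\infty=\frac1{N^2}\sum_v\frac{1-\mu_v^2}{\pi_v}\,h_vh_v^\top .
\]
The same approximation holds as $p$ grows.

\begin{theorem}\label{thm:iid}
Suppose that $\pi_v\ge\kappa/N$ for all $v$ and that the diagonal of $\Sigma_\infty$ is at least $\epsilon$. Then
\[
\sup_R|\Pb(\bS_n\in R)-\Pb(N(0,\Sigma_\infty)\in R)|\le C(\kappa,\epsilon)\left\{\frac{\sqrt p+p\norm{\bbeta}_2}{\sqrt n}+\frac{p2^p}n\right\}.
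\]
\end{theorem}

The bound tends to zero whenever $n/(p2^p)\to\infty$. This is nearly the whole range in which least squares is defined. For uniform $\pi_v$, filling all cells takes about $p2^p\log2$ observations, by the coupon collector's problem.

\section{Further Questions}\label{sec:further}

Two questions remain open. Without (B), the worst error for balanced designs is at least of order $p^{3/2}/(\sigma\sqrt n)$ by Theorem~\ref{thm:sep}, and at most of order $p^2/(\sigma\sqrt n)$ by \cite{CCKK26}. The general conjecture stated in that paper would close the gap. Also, we have not proved that the term $p2^p/n$ in Theorem~\ref{thm:iid} is optimal.

\appendix

\section{Preliminaries}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\bar\Phi=1-\Phi$. A tilde over a sum of independent centered terms means that each term is replaced by an independent centered Gaussian with the same covariance. We use four known facts.

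\begin{itemize}
\item[(F1)] \cite[Theorem 1(i)]{CDP} Let $X$ be centered Gaussian with unit variances and covariance at most $KI$. Then $\Eb\prod_jf_j(X_j)\le\prod_j(\Eb f_j(X_j)^K)^{1/K}$ for all measurable $f_j\ge0$.
\item[(F2)] \cite{Bik} Let $T$ be a sum of independent centered variables bounded by $\delta$, with variance $t^2>0$. Then $|\Pb(T\le y)-\Phi(y/t)|\le C(\delta/t)(1+|y|/t)^{-3}$. By taking limits, the same holds for $\Pb(T<y)$.
\item[(F3)] \cite[Theorem 1.1]{Zai} Let $T$ be a sum of independent centered vectors in $\RR^k$ with coordinates bounded by $\delta$. For a Borel set $A$ with Euclidean $r$-neighborhood $A^r$, we have $\Pb(T\in A)\le\Pb(\tilde T\in A^r)+C_k\exp(-r/(C_k\delta))$.
\item[(F4)] Let $T$ be a sum of at most $n$ independent centered vectors in $\RR^N$, $N\le n$, with coordinates bounded by $B/\sqrt n$. Suppose its coordinate variances lie in $[1/2,1]$. Then the laws of $T$ and $\tilde T$ differ on rectangles by at most $C_Bn^{-1/4}\log^{5/4}(2n)$ \cite[Theorem 2.1]{CCKK22}. Moving every endpoint of a rectangle outward by $s$ changes its probability under $\tilde T$ by at most $Cs\sqrt{\log(2N)}$ (\cite{Naz}; \cite[Lemma A.1]{CCK17}).
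\end{itemize}

\paragraph{Normalization.} Except where stated, we divide $\bS_n$, $Z$ and $R$ by $\sigma$. Then $\bS_n=\sum_i\xi_ih_{v_i}$, where $\xi_i=\sqrt n(B_i-\mu_{v_i})/(\sigma Nn_{v_i})$. Put
\[
s_i^2=\Eb\xi_i^2,\qquad \lambda_v=\sum_{i:v_i=v}s_i^2,\qquad K=\frac1{\kappa\epsilon},\qquad \delta=\frac2{\kappa\sqrt{\epsilon n}}.
\]
A sign with mean $\mu$ has third central moment $-2\mu(1-\mu^2)$. Hence (A) and (B) give
\begin{equation}\label{eq:norm}
|\xi_i|\le\delta,\qquad\sum_v\lambda_v=1,\qquad\lambda_v\le K/N,\qquad|\Eb\xi_i^3|\le\delta|\mu_{v_i}|s_i^2 .
\end{equation}
Now $Z=\sum_v\sqrt{\lambda_v}Y_vh_v$, and its covariance has eigenvalues $N\lambda_v\le K$. Also $p\le\log_2n$, since no cell is empty.

Let $G(x)=\Pb(Z+x\in R)$, and let $D_v$ denote differentiation along $h_v$. For $\lambda_v>0$, shifting $Y_v$ gives
\begin{equation}\label{eq:herm}
D_v^mG(0)=\lambda_v^{-m/2}\,\Eb[\mathrm{He}_m(Y_v)I(Z\in R)],
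\qquad\text{so that}\qquad
\cE(R)=\frac16\sum_i\Eb\xi_i^3\;D_{v_i}^3G(0).
\end{equation}
Here $\mathrm{He}_m$ is the $m$th Hermite polynomial, and terms with zero variance are omitted.

By taking decreasing limits, we may assume that all sides of $R$ have positive length. We write $R=\{x:\ell_j(x)\le b_j,\ j\in J\}$, where $J$ indexes the finite endpoints and each $\ell_j$ is a coordinate or its negative.

\section{Derivatives of Gaussian Probabilities}

A \emph{$K$-system}, for any $K\ge1$, is a family of at most $2N$ pairs $(u_j,b_j)$. The $b_j$ are real, and the $u_j$ are unit vectors of a Euclidean space with $\sum_j\ip{u_j}y^2\le K\norm y^2$ for all $y$. Let $F$ be the standard Gaussian measure of the polyhedron $\{y:\ip{u_j}y\le b_j\text{ for all }j\}$. Put
\[
z_j=1+|b_j|,\qquad q_j=\bar\Phi(|b_j|),\qquad\Lambda=\sum_jq_j,\qquad\rho_{jk}=\ip{u_j}{u_k}.
\]
Note that $\sum_k\rho_{jk}^2\le K$.

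The \emph{face} at $j$ is the system in $u_j^\perp$ given by
\[
u_{jk}=\frac{u_k-\rho_{jk}u_j}{\sqrt{1-\rho_{jk}^2}},\qquad b_{jk}=\frac{b_k-\rho_{jk}b_j}{\sqrt{1-\rho_{jk}^2}},\qquad\text{for }|\rho_{jk}|<1.
\]
It is a $4K$-system. Indeed, the indices with $\rho_{jk}^2\le1/2$ contribute at most $2K\norm y^2$, and there are at most $2K$ others. We write $F_j$, $\Lambda_j$, $z_{jk}$ for the quantities of this face, and $F_{jk}$ for the measure of its own face at $k$.

Call a system \emph{regular} if its normals are linearly independent, except for pairs $u_k=-u_j$ with $b_j+b_k>0$. A rectangle under a nonsingular Gaussian law gives a regular system, and faces of regular systems are regular.

Translate a regular polyhedron by $sy_0$, and denote derivatives in $s$ by dots or superscripts. Then
\begin{equation}\label{eq:face}
\dot F=\sum_j\dot b_j\,\phi(b_j)F_j,\qquad\dot b_j=\ip{u_j}{y_0}.
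\end{equation}
Each face is translated by the projection of $sy_0$ onto its space, so the formula can be iterated.

\begin{lemma}\label{lem:sums}
For a $K$-system and integers $m,a\ge0$, with $C$ depending only on $m$ and $a$,
\begin{gather}
F\le e^{-\Lambda/K},\qquad\sum_jz_j^mq_j\le Cp^{m/2}(1+\Lambda),\label{eq:s1}\\
\sum_jz_j^mq_j(1+\Lambda_j)^{-a-1}\le CK^Cp^{m/2}(1+\Lambda)^{-a},\label{eq:s2}\\
\sum_jz_j^m\phi(b_j)F_j^{1/2}\le\frac{CK^Cp^{(m+1)/2}}{(1+\Lambda)^a},\qquad
\sum_jz_j^m\phi(b_j)^2F_j\le\frac{CK^C}{(1+\Lambda)^a}.\label{eq:s3}
\end{gather}
\end{lemma}

\begin{proof}
By (F1), $F\le\prod_j\Phi(b_j)^{1/K}\le e^{-\Lambda/K}$. For the second part of \eqref{eq:s1}, terms with $z_j\le2\sqrt p$ contribute at most $Cp^{m/2}\Lambda$. Every other term is at most $Ce^{-z_j^2/4}\le Ce^{-p}$, and there are at most $2^{p+1}$ terms.

For \eqref{eq:s2}, we may assume $\Lambda\ge1$, since otherwise \eqref{eq:s1} suffices. Say that $k$ is \emph{tied} to $j$ if $2|\rho_{jk}|z_jz_k>1$, and let $t_j$ be the sum of $q_k$ over such $k$.

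If $k$ is not tied to $j$, then $|\rho_{jk}b_j|\le1/(2z_k)$ and $(1-\rho_{jk}^2)^{-1/2}\le1+1/(4z_k^2)$. Hence $|b_{jk}|\le|b_k|+1/z_k$, and so $\bar\Phi(|b_{jk}|)\ge cq_k$. It follows that $\Lambda_j\ge c(\Lambda-t_j)$. By \eqref{eq:s1}, the terms with $t_j\le\Lambda/2$ satisfy the claimed bound.

For the other terms, note that
\[
t_j\le4z_j^2\sum_k\rho_{jk}^2z_k^2q_k\le CKz_j^2 .
\]
Put $x_j=z_j^{m+2a+2}q_j$, so that $x_j^2\le Cq_j$. Applying the first bound to one factor $t_j$ and the second to the rest,
\[
\sum_jz_j^mq_jt_j^{a+1}\le CK^a\sum_{j,k}\rho_{jk}^2x_jx_k\le CK^{a+1}\sum_jx_j^2\le CK^{a+1}\Lambda .
\]
Thus the terms with $t_j>\Lambda/2$ contribute at most $CK^{a+1}\Lambda^{-a}$, which proves \eqref{eq:s2}.

Finally, \eqref{eq:s3} follows from \eqref{eq:s2} and the inequalities
\[
\phi(b_j)\le Cz_jq_j,\qquad z_j^m\phi(b_j)^2\le Cq_j,\qquad F_j^{1/2}\le e^{-\Lambda_j/(8K)}\le CK^C(1+\Lambda_j)^{-a-1}.\qedhere
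\]
\end{proof}

\begin{lemma}\label{lem:crude}
Consider a regular $K$-system. Suppose $|\ip u{y_0}|\le\nu$ for every unit vector $u$ in the span of at most $m$ normals. Then $|F^{(m)}|\le C(Kp)^C\nu^m(1+\Lambda)^{-a}$, where $C$ depends only on $m$ and $a$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $a$ at once. The case $m=0$ follows from \eqref{eq:s1}. For $m\ge1$, \eqref{eq:face} gives
\[
F^{(m)}=\sum_j\sum_{i=0}^{m-1}\binom{m-1}i\,\dot b_j^{\,i+1}\phi^{(i)}(b_j)F_j^{(m-1-i)} .
\]
Each face satisfies the hypothesis with $m-1$ in place of $m$. Apply the induction hypothesis with exponent $a+1$, then $|\phi^{(i)}(b_j)|\le Cz_j^{i+1}q_j$, and then \eqref{eq:s2}.
\end{proof}

The next lemma is where the binary structure saves a factor $\sqrt p$. We put $\Lambda(R)=\sum_{j\in J}\bar\Phi(|b_j|)$.

\begin{lemma}\label{lem:cancel}
Let $\lambda$ be a probability vector with $\lambda_v\le K/N$, and define $Z$ and $G$ from it as above. For any weights $\theta_v\in[0,1]$,
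\[
\sum_v\lambda_v\theta_v|D_v^3G(0)|\le C\,\frac{\sqrt p+p\,(\sum_v\lambda_v\theta_v^2)^{1/2}}{1+\Lambda(R)},
\qquad\sum_v\lambda_v|D_v^2G(0)|^2\le Cp^2,
\]
where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
We may assume that all $\lambda_v>0$. Otherwise, use $(\lambda_v+\varsigma/N)/(1+\varsigma)$ and let $\varsigma\downarrow0$ in \eqref{eq:herm}. This is valid because $\Pb(Z\in\partial R)=0$.

Work in $L^2(\lambda)$, with norms $\norm\cdot_2$ and $\norm\cdot_1$ taken with respect to $\lambda$. Let $u_j(v)=\ell_j(h_v)\in\{-1,1\}$. Parseval's identity gives $\sum_j\ip{u_j}y^2\le2N\sum_v\lambda_v^2y(v)^2\le2K\norm y_2^2$. So $(u_j,b_j)$ is a regular $2K$-system with $F=G(0)$ and $\Lambda=\Lambda(R)$.

Differentiation along $-h_v$ is translation with $y_0=I_{\{v\}}/\lambda_v$, for which $\ip y{y_0}=y(v)$. We regard every derivative as a function of $v$. Then $\dot b_j=u_j$ and $\dot b_{jk}=u_{jk}$. For a face with polyhedron $P$ and measure $F_*$, we have $\dot F_*=-\int_Py\,d\gamma(y)$, where $\gamma$ is the standard Gaussian measure on the space of that face. By Cauchy--Schwarz,
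\begin{equation}\label{eq:bary}
\norm{\dot F_*}_2\le F_*^{1/2}.
\end{equation}
Since $u_j^2=1$, we have $\ddot F=\sum_j\phi(b_j)(-b_jF_j+u_j\dot F_j)$. Now \eqref{eq:bary} and \eqref{eq:s3} give $\norm{\ddot F}_2\le Cp$, which is the second claim.

Differentiating again, and using \eqref{eq:face} inside each face, gives $F^{(3)}=T_1+T_2+T_3+T_4$, where
\begin{align*}
T_1&=\sum_jy_ju_j,\qquad y_j=\phi(b_j)\Big\{(b_j^2-1)F_j-\sum_kb_{jk}\phi(b_{jk})F_{jk}\Big\},\\
T_2&=-2\sum_jb_j\phi(b_j)\dot F_j,\\
T_3&=\sum_{j,k}u_ju_{jk}\,\phi(b_j)\phi(b_{jk})\dot F_{jk},\\
T_4&=\sum_{j,k}u_j(1-u_{jk}^2)\,b_{jk}\phi(b_j)\phi(b_{jk})F_{jk}.
\end{align*}

Applying Lemma~\ref{lem:sums} to the face at $j$ gives $|y_j|\le Cp\,z_j^2\phi(b_j)(1+\Lambda_j)^{-2}$. Therefore, by \eqref{eq:s2},
\[
\norm{T_1}_2^2\le2K\sum_jy_j^2\le Cp^2\sum_jq_j(1+\Lambda_j)^{-3}\le Cp^2(1+\Lambda)^{-2}.
\]
By \eqref{eq:bary} and \eqref{eq:s3}, we also have $\norm{T_2}_2\le Cp/(1+\Lambda)$.

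Split $T_3=T_3'+T_3''$, where $T_3'$ contains the pairs with $|\rho_{jk}|\le1/2$. For those pairs $|u_{jk}|\le\sqrt3$ pointwise, so
\[
\norm{T_3'}_2\le\sqrt3\sum_j\phi(b_j)\sum_k\phi(b_{jk})F_{jk}^{1/2}\le C\sqrt p\sum_j\frac{\phi(b_j)}{(1+\Lambda_j)^2}\le\frac{Cp}{1+\Lambda}.
\]

For the pairs in $T_3''$, \eqref{eq:bary} gives $\norm{u_{jk}\dot F_{jk}}_1\le F_{jk}^{1/2}\le2|\rho_{jk}|F_{jk}^{1/2}$. For $T_4$, the product $u_ju_k$ is a sign with mean $\rho_{jk}$, and
\[
1-u_{jk}^2=\frac{2\rho_{jk}(u_ju_k-\rho_{jk})}{1-\rho_{jk}^2},\qquad\text{so}\qquad\norm{1-u_{jk}^2}_1=2|\rho_{jk}|.
\]
Using Cauchy--Schwarz in $k$, then the second part of \eqref{eq:s3} in each face, and then \eqref{eq:s2},
\[
\norm{T_3''+T_4}_1\le2\sum_j\phi(b_j)\sum_k|\rho_{jk}|z_{jk}\phi(b_{jk})F_{jk}^{1/2}
\le C\sum_j\frac{\phi(b_j)}{(1+\Lambda_j)^2}\le\frac{C\sqrt p}{1+\Lambda}.
\]
The first claim follows by applying Cauchy--Schwarz to $T_1+T_2+T_3'$ and using $\theta_v\le1$ for $T_3''+T_4$.
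\end{proof}

\section{Proof of Theorem~\ref{thm:edge}}

Constants now depend only on $\kappa$ and $\epsilon$. By \eqref{eq:norm}, $\sum_v\lambda_v\mu_v^2\le K\norm{\bbeta}_2^2$. So \eqref{eq:herm} and Lemma~\ref{lem:cancel} with $\theta_v=|\mu_v|$ give
\begin{equation}\label{eq:Ebound}
|\cE(R)|\le C\delta\,\frac{\sqrt p+p\norm{\bbeta}_2}{1+\Lambda(R)}.
\end{equation}
This proves the second inequality of the theorem. It also allows us to assume that $n$ is large when proving the first.

We may further assume $\Lambda(R)\le\log^2n$. If this fails, delete constraints to obtain $R'\supset R$ with $\log^2n-1\le\Lambda(R')\le\log^2n$. Then $\Pb(Z\in R')\le C/n$ by \eqref{eq:s1}, and $|\cE(R)|+|\cE(R')|\le C\delta$ by \eqref{eq:Ebound}. The result for $R'$ gives $\Pb(\bS_n\in R)\le\Pb(\bS_n\in R')\le C\delta\sqrt p$, and hence the result for $R$.

Let $\tau=n^{-c_0}$, where the absolute constant $c_0\le1/10$ is fixed in Section~\ref{sec:rest}. We choose a block of observations with variance about $\tau^2$ and make it Gaussian. We then use it to smooth the remaining observations.

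\subsection{Choosing the Block}

\begin{lemma}\label{lem:block}
For large $n$, there is a set $\mathcal I$ of observations, containing all those with $s_i=0$, such that $\tau^2/2\le\sum_{i\in\mathcal I}s_i^2\le3\tau^2$ and
\begin{equation}\label{eq:lev}
|\alpha^\top h_{v_i}|\le\nu\Big\{\sum_{l\in\mathcal I}s_l^2(\alpha^\top h_{v_l})^2\Big\}^{1/2},\qquad\nu=\sqrt2\,(p+1)^{3/2}\tau^{-2},
\end{equation}
for every $i\notin\mathcal I$ and every $\alpha\in\RR^N$ with at most four nonzero entries.
\end{lemma}

\begin{proof}
A \emph{flat} is the solution set of at most three affine equations in $\FF_2^p$. There are at most $(2N)^3$ flats. Their indicators are polynomials of degree at most three over $\FF_2$, so they span a space of dimension at most $(p+1)^3$.

Put $\eta=\tau^2/(p+1)^3$ and start with $V=\{v:\lambda_v>0\}$. While some flat $P$ meets $V$ and has $\lambda(P\cap V)\le\eta$, delete $P$ from $V$. Each deleted flat contains a point that lies in no earlier one, so their indicators are linearly independent. Thus there are at most $(p+1)^3$ deletions, and they remove mass at most $\tau^2$.

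Place in $\mathcal I$ every observation whose cell is outside the final $V$. Select each other observation independently with probability $\tau^2$. Since $\sum_is_i^4\le\delta^2$, Hoeffding's inequality shows that the selected variance in a given flat differs from its mean by more than $\tau^2\eta/2$ with probability at most $2\exp(-\tau^4\eta^2/(2\delta^2))$. As $c_0\le1/10$, a union bound gives a selection for which no flat has such a deviation.

Taking the whole space as the flat gives the bounds on the total variance. Moreover, every flat that meets $V$ receives variance at least $\tau^2\eta/2$. If $\alpha$ is supported on $j_1,\dots,j_4$, then $|\alpha^\top h_v|$ depends on $v$ only through the three values $(j_l+j_1)\cdot v$, $l=2,3,4$. It is therefore constant on a flat through $v_i\in V$, which gives \eqref{eq:lev}.
\end{proof}

Write $\bS_n=U+W$, where $U=\sum_{i\in\mathcal I}\xi_ih_{v_i}$.

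\subsection{Making the Block Gaussian}

We prove that
\begin{equation}\label{eq:step1}
|\Pb(W+U\in R)-\Pb(W+\tilde U\in R)|\le C\delta\sqrt p .
\end{equation}
For a nonempty $Q\subseteq J$, define
\[
d_Q(x)=\max_{j\in Q}\{\ell_j(x)-b_j\},\qquad e_Q(x)=\Pb(d_Q(x+U)\le0)-\Pb(d_Q(x+\tilde U)\le0).
\]
Let $w(s)=(1+|s|/\tau)^{-3/2}$. Since $d_Q$ is $1$-Lipschitz in the maximum norm,
\begin{equation}\label{eq:peetre}
w(d_Q(x+y))\le w(d_Q(x))\,(1+\norm y_\infty/\tau)^{3/2}.
\end{equation}

\begin{lemma}\label{lem:few}
If $|Q|\le k$, then $|e_Q(x)|\le C_k(\delta/\tau)\,w(d_Q(x))$ for all $x$.
\end{lemma}

\begin{proof}
Work in $\RR^Q$, identifying $x$ with $(\ell_j(x))_{j\in Q}$. Group the observations of $\mathcal I$ by their sign patterns $(\ell_j(h_{v_i}))_{j\in Q}$. Then $U=\sum_aT_ag_a$, where the $g_a$ are sign vectors and the $T_a$ are at most $2^k$ independent scalar sums. Their variances satisfy $t_a^2\le3\tau^2$, and the largest satisfies $t_0^2\ge2^{-k-1}\tau^2$.

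For $y\in\RR^Q$, we have $d_Q(y+sg_0)\le0$ exactly when $y_-\le s\le y_+$, where
\[
y_-=\max_{j:\,g_{0j}=-1}(y_j-b_j),\qquad y_+=\min_{j:\,g_{0j}=1}(b_j-y_j).
\]
An empty maximum or minimum is $-\infty$ or $+\infty$, respectively. If $y_-\le y_+$, then $\min(|y_-|,|y_+|)=|d_Q(y)|$. Put $\psi(y)=\{\Phi(y_+/t_0)-\Phi(y_-/t_0)\}_+$. By (F2),
\[
|\Pb(d_Q(y+T_0g_0)\le0)-\psi(y)|\le C_k(\delta/\tau)\,w(d_Q(y)).
\]

The function $\psi$ is Lipschitz, and $|\frac d{ds}\psi(y+sg_a)|\le C_k\tau^{-1}w(d_Q(y+sg_a))$ for almost every $s$. For $a\ne0$ with $t_a>0$, integration by parts, (F2) and \eqref{eq:peetre} give
\begin{align*}
|\Eb\psi(y+T_ag_a)-\Eb\psi(y+\tilde T_ag_a)|
&\le\frac{C_k}\tau\,w(d_Q(y))\int\Big(1+\frac{|s|}\tau\Big)^{3/2}\frac\delta{t_a}\Big(1+\frac{|s|}{t_a}\Big)^{-3}ds\\
&\le C_k(\delta/\tau)\,w(d_Q(y)).
\end{align*}

Replace $T_0$ first, and then the other $T_a$ one at a time. At each step $y$ equals $x$ plus a sum of terms $T_ag_a$ or $\tilde T_ag_a$. Their variances are at most $3\tau^2$, so \eqref{eq:peetre} gives $\Eb w(d_Q(y))\le C_kw(d_Q(x))$. Summing the errors proves the lemma.
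\end{proof}

Let $r=\tau\log n$, and call the constraint $j$ \emph{close} at $x$ if $|\ell_j(x)-b_j|\le r$.

\begin{lemma}\label{lem:many}
Let $k=\lceil8K/c_0\rceil$. The probability that at least $k$ constraints are close at $W$ is at most $C/n$.
\end{lemma}

\begin{proof}
Let $X$ count the constraints close at $W$, and let $X'$ count those with $|\ell_j(\tilde W)-b_j|\le2r$. Applying (F3) to each set of $k$ constraints gives
\[
\Pb(X\ge k)\le\Eb\binom Xk\le\Eb\binom{X'}k+(2N)^kC_ke^{-r/(C_k\delta)}\le\Eb\binom{X'}k+\frac Cn .
\]

The coordinates of $\tilde W$ have variance in $[1/2,1]$, so their densities are at most $\sqrt2\phi$. Within $2r$ of $b_j$, this is at most $C\phi(b_j)$ if $|b_j|\le1/r$, and at most $e^{-1/(8r^2)}$ otherwise. By \eqref{eq:s1} and $\Lambda(R)\le\log^2n$, for large $n$,
\[
\Eb X'\le Cr\sqrt p\,(1+\Lambda(R))+1/n\le\tau^{1/2}.
\]

After standardization, $(\ell_j(\tilde W))_j$ has covariance at most $4KI$. With $\zeta=\tau^{-1/(8K)}$, (F1) gives $\Eb\zeta^{X'}\le\exp(\zeta^{4K}\Eb X'/(4K))\le e$. For large $n$ we have $\zeta\ge2$, and so $\binom{X'}k\le2^k\zeta^{X'-k}$. Since $\zeta^{-k}\le1/n$, the lemma follows.
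\end{proof}

We can now prove \eqref{eq:step1}. By Bernstein's inequality, $\Pb(\norm U_\infty>r)+\Pb(\norm{\tilde U}_\infty>r)\le1/n$ for large $n$. Hence $|e_J(x)|\le1/n$ when $|d_J(x)|>r$.

When $|d_J(x)|\le r$, let $Q$ be the set of constraints close at $x$. All other constraints hold with margin greater than $r$. Thus $d_Q(x)=d_J(x)$ and $|e_J(x)-e_Q(x)|\le1/n$. Lemmas~\ref{lem:few} and \ref{lem:many} now give
\[
|\Eb e_J(W)|\le C(\delta/\tau)\,\Eb w(d_J(W))+C/n .
\]
The sets $\{d_J\le s\}$ are rectangles, and $w$ has total variation $2$. Both parts of (F4) therefore give
\[
\Eb w(d_J(W))\le C\sqrt p\int w(s)\,ds+Cn^{-1/4}\log^{5/4}(2n)\le C\tau\sqrt p .
\]
This proves \eqref{eq:step1}.

\subsection{Expanding the Remaining Observations}\label{sec:rest}

For $\varsigma\in(0,1)$ and an independent standard normal vector $Y'$, let $f(x)=\Pb(x+\tilde U+\sqrt\varsigma\,Y'\in R)$. Let $\Gamma$ be the covariance of $\tilde U+\sqrt\varsigma\,Y'$. It is nonsingular, so $f(x)$ is the measure of a regular $(4K/\tau^2)$-system.

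Differentiation along $h_{v_i}$ corresponds to $y_0=-\Gamma^{-1/2}h_{v_i}$. A unit vector in the span of four normals has the form $\Gamma^{1/2}\alpha$, where $\alpha$ has at most four nonzero entries and $\alpha^\top\Gamma\alpha=1$. For $i\notin\mathcal I$, \eqref{eq:lev} bounds its inner product with $y_0$ by $\nu$. Lemma~\ref{lem:crude} gives
\[
\sup_x|D_{v_i}^mf(x)|\le M:=C(p/\tau)^{C_0},\qquad m\le4,\quad i\notin\mathcal I,
\]
uniformly in $\varsigma$, with an absolute exponent $C_0\ge1$. We fix $c_0=1/(10C_0)$, so that $\delta^{1/4}M\le C$.

Replace the summands of $W$ by Gaussians in increasing order of $i$. Let $W_i$ be the hybrid sum at step $i$, with the $i$th summand left out. Taylor's formula and $\sum_i(\Eb\xi_i^4+3s_i^4)\le4\delta^2$ give
\begin{equation}\label{eq:lind}
\Eb f(W)-\Eb f(\tilde W)=\frac16\sum_{i\notin\mathcal I}\Eb\xi_i^3\;\Eb D_{v_i}^3f(W_i)+O(\delta^2M).
\end{equation}
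The same replacement, stopped at third order, gives $|\Eb f(W_i+y)-\Eb f(\tilde W+y)|\le C\delta M$ for every $y$. Here restoring the omitted Gaussian summand costs at most $s_i^2M$.

For $\theta>0$,
\[
\Big|D_{v_i}^3f(x)-\theta^{-3}\sum_{l=0}^3(-1)^{3-l}\binom3lf(x+l\theta h_{v_i})\Big|\le C\theta M .
\]
Taking $\theta=\delta^{1/4}$, we obtain
\[
|\Eb D_{v_i}^3f(W_i)-\Eb D_{v_i}^3f(\tilde W)|\le C(\theta+\delta\theta^{-3})M\le C .
\]
Since $\sum_i|\Eb\xi_i^3|\le\delta$, we may replace $W_i$ by $\tilde W$ in \eqref{eq:lind} at a cost of $C\delta$. Now let $\varsigma\downarrow0$. By the Hermite formula \eqref{eq:herm}, $\Eb D_{v_i}^3f(\tilde W)\to D_{v_i}^3G(0)$. Therefore
\begin{equation}\label{eq:step2}
\Pb(W+\tilde U\in R)-\Pb(Z\in R)=\frac16\sum_{i\notin\mathcal I}\Eb\xi_i^3\,D_{v_i}^3G(0)+O(\delta).
\end{equation}

It remains to bound the terms of $\cE(R)$ with $i\in\mathcal I$. Apply Lemma~\ref{lem:cancel} with $\theta_v$ equal to the fraction of $\lambda_v$ carried by $\mathcal I$. Then $\sum_v\lambda_v\theta_v^2\le3\tau^2$, so these terms total at most $C\delta(\sqrt p+p\tau)\le C\delta\sqrt p$. Together with \eqref{eq:step1} and \eqref{eq:step2}, this proves Theorem~\ref{thm:edge}, and hence Theorem~\ref{thm:main}.\qed

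\section{Proofs of the Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Here $\sigma^2=1-b^2$, and the normalized $Z$ is standard normal. Let $L=N-1$, and define $t$ by $\bar\Phi(t)=1/(4L)$. Then $t\asymp\sqrt p$ and $L\phi(t)\asymp t$. The density of $\max_{j\ne0}|Z_j|$ is $2L\phi(y)(1-2\bar\Phi(y))^{L-1}$, which is at least $c\sqrt p$ on $[t,t+1/t]$.

For $j\ne0$, the normalized coordinate $S_{n,j}$ equals $(\sigma\sqrt n)^{-1}\sum_iB_i(-1)^{j\cdot v_i}$. So $\max_{j\ne0}|S_{n,j}|$ lies on a lattice of spacing at least $2/\sqrt n$. The interval $[t,t+1/t]$ contains a subinterval of length $c/\sqrt n$ that misses this lattice. Comparing the symmetric rectangles defined by its two endpoints gives
\[
\Delta_n\ge\Delta_n^{\rm sym}\ge c\sqrt{p/n}.
\]

Next take $R=\{x:x_0\le0,\ |x_j|\le t\text{ for }j\ne0\}$, and let $\Psi(s)=\Phi(t-s)-\Phi(-t-s)$. Since $\Psi$ is even, $G(sh_v)=\Phi(-s)\Psi(s)^L$ for every $v$. Using $\Psi''(0)=-2t\phi(t)$,
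\[
D_v^3G(0)=\phi(0)\Psi(0)^{L-1}\{\Psi(0)+6Lt\phi(t)\}\ge cp .
\]
Also $\sum_i\Eb\xi_i^3=-2b/(\sigma\sqrt n)$. Theorem~\ref{thm:edge} therefore gives $\Delta_n\ge(cbp-C\sqrt p)/\sqrt n$. A suitable convex combination of the two lower bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
In this proof we do not normalize by $\sigma$. Let $p=2k$, and write cells as $(x,y)\in\FF_2^k\times\FF_2^k$. Set $\mu_v=0$ on the $2^k$ cells $(x,0)$ and on the $k$ cells $(0,e_l)$, where the $e_l$ are the standard basis vectors. Set $\mu_v=1$ elsewhere. Then $n\sigma^2=2^k+k$, and
\[
\sqrt n\,S_{n,(j,j')}=T_j+\sum_{l=1}^k(-1)^{j'_l}B_{(0,e_l)},\qquad T_j=\sum_x(-1)^{j\cdot x}B_{(x,0)} .
\]
The maximum over $(j,j')$ equals $\max_jT_j+k$. Its Gaussian counterpart is $\max_j\tilde T_j+\sum_l|Y_l|$, with independent standard normal $Y_l$.

Put $\eta=2^{-k/2}$ and $H(s)=\Phi(s)^{2^k}$. The vector $\eta T$ is the statistic $\bS_n$ of a balanced model with $k$ predictors and $\bbeta=0$. By Theorem~\ref{thm:main}, the distribution function of $\eta\max_jT_j$ is within $C\sqrt k\,\eta$ of $H$.

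Choose $t$ with $\bar\Phi(t)=2^{-k}$, so that $H'(t)\ge c\sqrt k$. Lemma~\ref{lem:crude}, with orthonormal normals and $\nu=\sqrt2$, gives $\sup|H''|\le Ck^C$. On the rectangle $\{x:\eta\sqrt n\max x\le t\}$, the error of normal approximation is therefore
\[
H(t-k\eta)-\Eb H\Big(t-\eta\sum_l|Y_l|\Big)+O(\sqrt k\,\eta)=-\big(1-\sqrt{2/\pi}\big)k\eta H'(t)+O(\sqrt k\,\eta).
\]
For large $k$, its absolute value is at least $ck^{3/2}\eta$. Finally, $\eta\ge1/(\sigma\sqrt n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:iid}}

Again we do not normalize. Put $\bar n=n/N$. We may assume $\bar n\ge C_1p$ for a large constant $C_1$, since otherwise the bound is trivial. By Chernoff's inequality, the event that $1/2\le n_v/(n\pi_v)\le2$ for all $v$ fails with probability at most $2Ne^{-\kappa\bar n/8}\le C/\bar n$. On this event, (A) and (B) hold with $\kappa/2$ and $\epsilon/2$, and Theorem~\ref{thm:main} applies conditionally on the cells.

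Fix a smooth $\psi:\RR\to[1/3,3]$ with two bounded derivatives and $\psi(y)=1/y$ on $[1/2,2]$. For $x\in\RR^N$, define
\[
c_v(x)=\frac{1-\mu_v^2}{N^2\pi_v}\,\psi\Big(\frac{x_v}{n\pi_v}\Big),\qquad g(x)=\Pb\Big(\sum_v\sqrt{c_v(x)}\,Y_vh_v\in R\Big).
\]
On the event above, $g((n_v)_v)$ is the conditional Gaussian probability of $R$. Also $g(n\pi)=\Pb(N(0,\Sigma_\infty)\in R)$. It thus suffices to prove that $|\Eb g((n_v)_v)-g(n\pi)|\le Cp/\bar n$.

The vector of counts is a sum of $n$ independent basis vectors $e_{v_i}$, each with mean $\pi$. Replace them by $\pi$ one at a time. First-order terms cancel, so each step changes the expectation by at most
\begin{equation}\label{eq:onestep}
\sup_x|\partial_\pi^2g(x)|+\sup_x\sum_v\pi_v\sup_{0\le s\le1}|\partial_v^2g(x+se_v)| .
\end{equation}
We show that this is at most $CpN/n^2$. Cells with $|\mu_v|=1$ do not affect $g$ and are omitted.

Along $\pi$, the first two derivatives of each $\log c_v$ are $O(1/n)$ and $O(1/n^2)$. Let $l$ be the log density of $(\sqrt{c_v}\,Y_v)_v$. Its derivative $l'$ along $\pi$ is a sum of at most $N$ independent centered terms, each of variance $O(1/n^2)$. Likewise $\Eb|l''|\le CN/n^2$. Hence $|\partial_\pi^2g|\le\Eb(l'^2+|l''|)\le CN/n^2$.

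For the second term, fix $x$. Let $g_v(\omega)$ be the probability that results from multiplying $c_v(x)$ by $\omega$. Moving to $x+se_v$ corresponds to some $\omega\in[0.9,1.1]$ if $C_1$ is large. The first two derivatives of $\omega$ in $s$ are $O(1/(n\pi_v))$ and $O(1/(n\pi_v)^2)$. The second term of \eqref{eq:onestep} is therefore at most
\begin{equation}\label{eq:second}
\frac{CN}{n^2}\sup_x\sum_v\sup_{0.9\le\omega\le1.1}\big(|g_v'(\omega)|+|g_v''(\omega)|\big).
\end{equation}

Let $Z^\circ=\sum_v\sqrt{c_v/2}\,Y_vh_v$ and $G^\circ(y)=\Pb(Z^\circ+y\in R)$. Split the Gaussian vector into two independent halves and put the whole change of variance into one of them. The heat equation gives
\[
g_v'(\omega)=\frac{c_v}2\,\Eb\big[D_v^2G^\circ(Z^\circ)\,\mathcal L_\omega(Y_v)\big],
\]
where $\mathcal L_\omega$ is the density of $N(0,2\omega-1)$ relative to $N(0,1)$. Both $\mathcal L_\omega(y)$ and $|\partial_\omega\mathcal L_\omega(y)|$ are at most $Ce^{y^2/8}$. By Cauchy--Schwarz, the sum in \eqref{eq:second} is at most
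\[
C\Big(\sum_vc_v\,\Eb e^{Y_v^2/4}\Big)^{1/2}\sup_y\Big(\sum_vc_v|D_v^2G^\circ(y)|^2\Big)^{1/2}.
\]
Since $\epsilon/3\le\sum_vc_v\le3/\kappa$ and $c_v\le3/(\kappa N)$, the second part of Lemma~\ref{lem:cancel} applies after rescaling. It bounds this expression by $Cp$. Thus \eqref{eq:onestep} is at most $CpN/n^2$, and summing over the $n$ steps finishes the proof.\qed

\end{document}
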